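# A short proof of Farley's $F_\infty$ criterion for expansion sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley proved that a generalized Thompson group acting suitably on an expansion set has type $F_\infty$. We give a short, self-contained proof of his theorem in full. The main step is a direct estimate for the connectivity of descending links. It treats groups of types $F$, $T$ and $V$ at once, and it uses no join decompositions and no induction over descending links.

## 1. Introduction

Farley's criterion [F, Theorem 3.16 and Remark 3.17] extends a theorem of Farley and Hughes [FH, Theorem 8.2]. It applies to Thompson's groups, the Brin–Thompson groups, Röver's group and the Lodha–Moore group; see [F2, §8] for a more recent application. The proof follows the method of Brown [Br] and Stein [S], and its main task is to show that descending links become highly connected.

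To my knowledge, Farley's is the only proof in this generality. It has three stages:

- Ascending links and "partitioned" descending links are decomposed as joins, using work of Walker [W]. See [F, Theorems 2.22 and 2.28].
- Three covers of the descending link are constructed, for the linear, cyclic and permutational cases [F, Proposition 2.46].
- Three separate inductions are run with the nerve theorem [F, Theorems 2.47–2.49].

Other methods are available in other settings. Belk and Forrest [BF, Theorem 4.9] bound the connectivity of a finite flag complex in which every vertex is adjacent to most of one large simplex. This does not apply directly to Farley's links, which can be infinite, and in which one vertex can make arbitrarily many contractions. The papers [FMWZ] and [T] first analyse a matching complex, and then reach the whole descending link with a second Morse function.

**What is new.** The theorem is Farley's. The contribution here is the proof, and in particular Proposition 4, which replaces all of the above analysis of descending links. Fix many disjoint contractions of a vertex $v$. A vertex of the descending link either leaves one of them alone or interferes with all of them. The vertices of the first kind lie in a contractible subcomplex. A vertex of the second kind makes many independent contractions, so it is attached along a highly connected link. Both facts follow from one coning move.

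The idea of fixing a large family of disjoint contractions comes from [BF]. The contractible subcomplex is an analogue of Barmak's star clusters [Ba]. Morse theory inside a descending link appears in [FMWZ]. The remaining steps, contractibility and orbit counting, follow Farley's strategy with shorter arguments. No result of [F] or [FH] is used. Beyond basic homotopy theory and basic properties of type $F_\infty$, we need only the following.

**Brown's criterion** [Br, Propositions 1.1 and 3.1]. *Let $n\ge1$. A group that acts simplicially and cocompactly on an $n$-connected simplicial complex, with simplex stabilizers of type $F_\infty$, has type $F_{n+1}$.*

## 2. The theorem

The definitions are those of [F], in lighter notation.

### Expansion sets

Let $X$ be a set, and let $\mathcal B$ be a set in which each element $b$ has a nonempty *support* $\operatorname{supp}b\subseteq X$. A *vertex* is a finite subset $v\subseteq\mathcal B$ whose members have pairwise disjoint supports. Its support is the union of these supports, and its *height* is $|v|$. For $b\in\mathcal B$ put
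$$v_b=\{c\in v:\operatorname{supp}c\subseteq\operatorname{supp}b\}.$$

In an *expansion set*, each $b$ is given a set $\mathcal E(b)$ of vertices with support $\operatorname{supp}b$. This set contains $\{b\}$, and its other elements have height at least $2$. Write $u\preceq v$ if $u$ and $v$ have the same support and $v_b\in\mathcal E(b)$ for all $b\in u$. The relation $\preceq$ is required to be a partial order on each $\mathcal E(b)$. It need not be transitive on the set of all vertices, and we write $\le$ for its transitive closure. The symbols $\prec$ and $<$ exclude equality.

We use three immediate properties.

**(P1)** If $u<v$, then $|u|<|v|$.

**(P2)** Let $x=x'\sqcup x''$ and $y=y'\sqcup y''$ be vertices with $\operatorname{supp}x'=\operatorname{supp}y'$. Then $x\preceq y$ if and only if $x'\preceq y'$ and $x''\preceq y''$. The same holds for $\le$: a sequence of expansions restricts to each part, and conversely the two parts can be expanded in turn.

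**(P3)** If $u\le w\le v$, then $u\cap v\subseteq w$. Indeed, for $c\in u\cap v$ we have $\{c\}\le w_c\le\{c\}$ by (P2), so $w_c=\{c\}$ by (P1).

We regard every set of vertices as a simplicial complex, whose simplices are the finite nonempty sets of pairwise $\preceq$-comparable vertices. Put
$$\Delta=\{v:\operatorname{supp}v=X\},\qquad L(v)=\{u:u\prec v\},\qquad A(u,v)=\{w:u\prec w\le v\}.$$
By (P2), these are Farley's complex $\Delta^f_{\mathcal B}$, descending link $lk_\downarrow(v)$ and relative ascending link $lk_\uparrow(u,v)$.

Call a vertex $p$ a *block* if $\{a\}\prec p$ for some $a\in\mathcal B$. Thus $L(v)$ is nonempty exactly when $v$ contains a block.

There are three cases. In the *linear* and *cyclic* cases, $X$ is linearly or cyclically ordered and every $\operatorname{supp}b$ is an interval. In the *permutational* case there is no order.

### Actions

Let $\widehat S$ be a set of partial bijections of $X$ that is closed under composition and inversion, and that contains the identity maps of $X$ and of every $\operatorname{supp}b$. We require $\widehat S$ to contain the union of any two of its elements that have disjoint domains and disjoint images.

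In the ordered cases, all elements of $\widehat S$ are continuous and order-preserving, and a union is required to lie in $\widehat S$ only when it and its inverse have these properties. For a map between proper intervals of a cyclic order, "order-preserving" refers to their induced linear orders. (This is the sense needed in [F, Proposition 3.11], where such maps are glued.)

An *action* of $\widehat S$ on $\mathcal B$ defines $sb\in\mathcal B$ whenever $\operatorname{supp}b\subseteq\operatorname{dom}s$. Identity maps act trivially, and
$$s(tb)=(st)b,\qquad \operatorname{supp}(sb)=s(\operatorname{supp}b),\qquad \mathcal E(sb)=s\,\mathcal E(b).$$
Let $\Gamma$ be the group of bijections $X\to X$ in $\widehat S$. It acts on $\Delta$, preserving $\preceq$ and height. Let $\widehat S_b$ be the group of all $s\in\widehat S$ with $\operatorname{dom}s=\operatorname{supp}b$ and $sb=b$.

**Theorem (Farley).** *Suppose that the following hold.*

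1. *$(\Delta,\le)$ is a (nonempty) directed set.*
2. *$A(\{b\},v)$ is contractible whenever $\{b\}<v$.*
3. *Every $\widehat S_b$ has type $F_\infty$, and every $\mathcal E(b)$ is finite.*
4. *$\Gamma$ has finitely many orbits on $\mathcal B$.*
5. *There are positive integers $C_0,C_1$ with the following properties. Every block has height at most $C_0$ ("bounded contractions"). Every vertex of height at least $C_1$, whose support is an interval in the ordered cases, contains a block ("rich in contractions").*

*Then $\Gamma$ has type $F_\infty$. The same conclusion holds if (3) is replaced by:*

(3′) *Every simplex stabilizer of $\Gamma$ on $\Delta$ has type $F_\infty$, and every $\widehat S_b$ acts cocompactly on $\mathcal E(b)$.*

## 3. Three elementary lemmas

Throughout, $n\ge0$, and $(-1)$-connected means nonempty. We use a standard fact.

$(*)$ *If a contractible complex $C$ is attached to a complex $K$ along an $(n-1)$-connected subcomplex $K\cap C$, then the pair $(K\cup C,K)$ is $n$-connected.*

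Indeed, $(C,K\cap C)$ is $n$-connected, so up to homotopy equivalence relative to $K$ we are attaching only cells of dimension greater than $n$ [H, Corollary 4.16]. For the same reason, $(*)$ holds for any family of such complexes $C$ that are disjoint outside $K$.

The first lemma is an easy special case of the nerve theorem.

**Lemma 1 (covers).** *Let $K$ be a union of subcomplexes $K_1,\dots,K_m$, with $m\ge1$. If every intersection of between $1$ and $n+1$ of them is contractible, then $K$ is $(n-1)$-connected. Hence if all the intersections are contractible, so is $K$.*

*Proof.* This is clear if $m=1$ or $n=0$. Otherwise put $K'=K_1\cup\dots\cup K_{m-1}$. By induction on $m$, the complex $K'$ is $(n-1)$-connected and $K'\cap K_m=\bigcup_{i<m}(K_i\cap K_m)$ is $(n-2)$-connected. By $(*)$, the pair $(K,K')$ is $(n-1)$-connected. ∎

Let $K$ be a set of vertices, and put $K_{\succ u}=\{w\in K:u\prec w\}$. Call $W\subseteq K$ *upper* if $K_{\succ u}\subseteq W$ for every $u\in W$. A simplex lies in an upper set as soon as its lowest vertex does. So a union of upper sets is also their union as subcomplexes.

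The second lemma is the usual Morse lemma [BB].

**Lemma 2 (Morse).** *Let $K$ be a set of vertices of bounded height, and let $W\subseteq K$ be upper. If $K_{\succ u}$ is $(n-1)$-connected for every $u\in K\setminus W$, then $(K,W)$ is $n$-connected.*

*Proof.* Add the vertices of $K\setminus W$ to $W$ in order of decreasing height. Vertices of equal height are not adjacent. Since $W$ is upper, the neighbours of $u$ that are present when $u$ is added form exactly $K_{\succ u}$. So adding $u$ attaches a cone along $K_{\succ u}$, and $(*)$ applies. ∎

The third lemma is the coning move, a version of Quillen's conical contraction [Q, §1]. If $x$ is a vertex with $x_b\in\mathcal E(b)$, define the vertex
$$x/b=(x\setminus x_b)\cup\{b\}.$$
By (P2), whenever $x/b$ and $y/b$ are both defined,
$$x\preceq y\quad\Longrightarrow\quad x/b\preceq y/b\ \text{ and }\ x/b\preceq y.\tag{$\dagger$}$$

**Lemma 3 (cones).** *Let $K\subseteq L(v)$ and $b\in\mathcal B$. Suppose that for every $x\in K\cup\{v\}$, the vertex $x/b$ is defined and lies in $K$. Then $K$ is contractible.*

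*Proof.* Let $x_0\prec\dots\prec x_r$ be a simplex of $K$. By $(\dagger)$, each set
$$\{x_0/b,\dots,x_i/b,\ x_i,\dots,x_r\}$$
is a simplex of $K$. The standard triangulation of $K\times[0,1]$ therefore gives a homotopy from the map $x\mapsto x/b$ to the identity. That map has image in the star of $v/b$ in $K$, because $x/b\preceq v/b$ for all $x\in K$. So it is null-homotopic. ∎

## 4. The topology

Both propositions in this section use the same cover. Let $u<v$ and $K\subseteq A(u,v)$. For nonempty $I\subseteq u\setminus v$ put
$$U_I=\{w\in K:w\cap I=\emptyset\}.$$
These sets are upper in $K$ by (P3). Every $w\in K$ omits some $b\in u$, and then $b\notin v$ by (P3). Hence *$K$ is the union of the subcomplexes $U_{\{b\}}$ for $b\in u\setminus v$, and their intersections are the $U_I$.*

The first proposition holds in every expansion set.

**Proposition 4.** *Suppose that a vertex $v$ contains pairwise disjoint blocks $p_1,\dots,p_m$, and that every block contained in $v$ meets at most $d$ of them, where $d\geq 1$. If $m>(n+1)d$, then $L=L(v)$ is $n$-connected.*

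*Proof.* Let $W_j=\{x\in L:p_j\subseteq x\}$ and $W=W_1\cup\dots\cup W_m$. These sets are upper in $L$ by (P3).

*Step 1: $W$ lies in a contractible subcomplex of $L$.* Choose $a_j\in\mathcal B$ with $\{a_j\}\prec p_j$, and let
$$Y_j=\{x\in L: x/a_j\text{ is defined}\}\supseteq W_j.$$
Consider an intersection $Y_J=\bigcap_{i\in J}Y_i$ with $J\neq\emptyset$, and pick $j\in J$. For $x\in Y_J\cup\{v\}$ we have $x/a_j\preceq v$ by $(\dagger)$, and $x/a_j\ne v$ because $a_j\notin v$. The $a_i$ have disjoint supports, so $x/a_j\in Y_J$. By Lemma 3, $Y_J$ is contractible. By Lemma 1, the union of the subcomplexes $Y_1,\dots,Y_m$ is contractible, and it contains $W$.

*Step 2: $(L,W)$ is $n$-connected.* Let $u\in L\setminus W$. Then $v\setminus u$ meets every $p_j$. But $v\setminus u$ is the union of the blocks $v_b$ for $b\in u\setminus v$, so
$$|u\setminus v|\ge m/d>n+1.$$
Take the above cover of $K=L_{\succ u}=\{w:u\prec w\prec v\}$. Given $I\subseteq u\setminus v$ with $1\le|I|\le n+1$, we can pick $b\in u\setminus v$ outside $I$. For $x\in U_I\cup\{v\}$, the vertex $x/b$ is defined because $u\preceq x$, and $(\dagger)$ gives
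$$u=u/b\preceq x/b\preceq v.$$
The vertex $x/b$ contains $b$ and is disjoint from $I$. So it differs from both $v$ and $u$, and it lies in $U_I$. By Lemma 3, $U_I$ is contractible. By Lemma 1, $L_{\succ u}$ is $(n-1)$-connected, and Lemma 2 completes the step.

For $i\le n$, every map $S^i\to L$ is homotopic into $W$ by Step 2, and so is null-homotopic by Step 1. ∎

**Proposition 5.** *Under hypotheses (1) and (2), $\Delta$ is contractible.*

*Proof.* Let $u<v$, and take the above cover of $K=A(u,v)$. By (P2), the map $w\mapsto(w_b)_{b\in u}$ identifies $U_I$ with the product of posets
$$\prod_{b\in I}A(\{b\},v_b)\ \times\prod_{b\in u\setminus I}\{y\in\mathcal E(b):y\le v_b\}.$$
The factors of the first kind are contractible by (2), and the others have a least element. The order complex of a product of posets is the product of their order complexes [Q, §1]. So every $U_I$ is contractible, and $A(u,v)$ is contractible by Lemma 1.

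Now let $v\in\Delta$ and $D=\{u:u\le v\}$. For $u<v$ we have $D_{\succ u}=A(u,v)$. Lemma 2 with $W=\{v\}$ shows that $D$ is contractible. By (1), every finite subcomplex of $\Delta$ lies in such a $D$. ∎

## 5. Proof of the theorem

Fix $n\ge1$. Put $m=(n+1)C_0+1$ and $k=mC_1$, and let $\Delta_k=\{v\in\Delta:|v|\le k\}$. We apply Brown's criterion to $\Delta_k$. We list the members of a vertex of $\Delta$ in linear or cyclic order in the ordered cases, and arbitrarily in the permutational case.

**Connectivity.** A vertex $v\in\Delta$ with $|v|>k$ contains $m$ disjoint runs of $C_1$ consecutive members. By (5), each run contains a block. Proposition 4 with $d=C_0$ shows that $L(v)$ is $n$-connected. The complex $\Delta$ is built from $\Delta_k$ by coning off these links in order of increasing height, so $(\Delta,\Delta_k)$ is $(n+1)$-connected by $(*)$. By Proposition 5, $\Delta_k$ is $n$-connected.

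**Gluing.** Let $(b_1,\dots,b_h)$ and $(c_1,\dots,c_h)$ be lists of two vertices of $\Delta$, and suppose that $s_ib_i=c_i$ with $s_i\in\widehat S$. The restrictions $s_i|_{\operatorname{supp}b_i}$ lie in $\widehat S$, and their union $\gamma$ is a bijection of $X$. In the ordered cases $\gamma$ is an automorphism of the order, hence a homeomorphism, so all its restrictions and their inverses are continuous and order-preserving. Adjoining the pieces one at a time shows that $\gamma\in\Gamma$ in every case. On elements of $\mathcal B$ supported in $\operatorname{supp}b_i$, both $\gamma$ and $s_i$ act as their common restriction does.

In particular, for $u\in\Delta$, the subgroup $G_u\le\Gamma$ that fixes every member of $u$ is $\prod_{b\in u}\widehat S_b$.

**Cocompactness.** By gluing, two vertices of $\Delta$ lie in the same orbit if their lists give the same sequence of $\Gamma$-orbits in $\mathcal B$. So $\Delta_k$ has finitely many orbits of vertices, by (4).

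An $r$-simplex $u=w_0\prec\dots\prec w_r$ is determined by the weakly increasing sequences $((w_0)_b,\dots,(w_r)_b)$ in $\mathcal E(b)$, for $b\in u$. Such a sequence is a simplex of $\mathcal E(b)$ with multiplicities summing to $r+1$. Under (3) or (3′), the group $\widehat S_b$ therefore has finitely many orbits of such sequences. Hence $G_u$ has finitely many orbits of $r$-simplices with lowest vertex $u$. Since $\Delta_k$ is finite-dimensional by (P1), the action on $\Delta_k$ is cocompact.

**Stabilizers.** Under (3′) there is nothing to prove. Assume (3), and let $\sigma$ be a simplex with lowest vertex $u$. The group $G_u$ has type $F_\infty$ and has finite index in the stabilizer $\Gamma_u$. The stabilizer $\Gamma_\sigma\le\Gamma_u$ also has finite index, because only finitely many simplices have lowest vertex $u$. So $\Gamma_\sigma$ has type $F_\infty$.

By Brown's criterion, $\Gamma$ has type $F_{n+1}$. Since $n$ was arbitrary, $\Gamma$ has type $F_\infty$. ∎

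## 6. Two remarks

**A weaker hypothesis.** Richness in contractions was used only to find disjoint blocks. The theorem therefore holds, with the same proof, if richness is replaced by the following condition: *for every $m$, every vertex of $\Delta$ of sufficiently large height contains $m$ disjoint blocks.*

**Numerical bounds.** The theorem does not need explicit bounds, but Proposition 4 recovers Farley's in both ordered cases. Suppose that $\operatorname{supp}v$ is an interval. Choose $n+2$ runs of $C_1$ members of $v$, separated by gaps of at least $C_0-1$ members, and choose a block in each run. Any block in $v$ consists of at most $C_0$ consecutive members, so we may take $d=1$. Thus $L(v)$ is $n$-connected if
$$|v|\ge(n+2)C_1+(n+1)(C_0-1)\quad\text{(linear)},\qquad |v|\ge(n+2)(C_1+C_0-1)\quad\text{(cyclic)}.$$
These are the bounds of [F, Theorems 2.47 and 2.48].

In the permutational case our bound is $(n+1)C_0C_1+C_1$, and that of [F, Theorem 2.49] is $(2n+2)C_0+C_1$. They agree when $C_1=2$, as in all the applications in [F]. Farley's is smaller when $C_1>2$.
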